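\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\abar}{\bar a}

\title{Stable norms of private judgment\\ and the value of a public institution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

{\small Cooperation based on reputations is widely thought to require agreement about who is good.
When every observer judges alone, from her own noisy sample of behavior, no cooperative norm is evolutionarily stable, and the entire benefit of cooperation appears to be owed to gossip or to institutions.
But how much agreement is needed, and what is an institution that supplies it worth?
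Here we prove that the impossibility disappears as soon as the ability to help varies among individuals, however slightly.
With one private observation per donor, we determine all stable second-order norms, allowing any number of reputations.
The cooperative ones form a single explicit family, a graded version of Stern Judging.
They strictly resist mutants of every order and memory, and they exist under the same benefit-to-cost condition as cooperation under a one-member public institution.
With several observations, private judgment sustains nearly full cooperation whenever the benefit exceeds the cost, at any error rate below one half.
Its residual loss matches that of the best institution of the same size, including the leading constant.
The tax that a population should pay for consensus alone is therefore small; for a one-member institution we compute it exactly, and it vanishes with the error rate.}

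\section*{Introduction}

People help strangers in part because others are watching.
The theory of indirect reciprocity describes this incentive by a social norm, which turns observed behavior into a reputation \citep{nowak1998}.
When reputations are public, the norms that sustain cooperation are well understood.
They include the ``leading eight'' \citep{ohtsuki2004}, and the classification now extends to arbitrary error rates and to other social dilemmas \citep{glynatsi2025,pena2026}.

There is no comparable theory for private reputations.
A donor who punishes someone she considers bad may be condemned by an observer who disagrees, and such disagreements spread \citep{uchida2013,hilbe2018}.
If many observers witness the same act, their opinions are correlated, and some norms survive against restricted sets of competitors \citep{fujimoto2023,schmid2023}.
The hardest case is \emph{solitary observation}, in which different observers see different acts.
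Here discriminators can coexist with unconditional cooperators \citep{okada2018}, and Generous Scoring is a neutral equilibrium in which every mutant does as well as the resident \citep{schmid2021}.
Tolerant judgment based on several observations also succeeds against specified sets of strategies \citep{michelmata2024}.
However, \citet{murase2024} showed that no cooperative norm is evolutionarily stable when opinions are independent, and concluded that opinions must be sufficiently synchronized.
They left open whether a mixture of norms can be stable.

Synchronization can be supplied by gossip \citep{kawakatsu2024} or by an institution that broadcasts reputations \citep{radzvilavicius2021}.
\citet{kessinger2024} asked how large a tax a population would pay for such an institution.
Their answer is the difference between payoffs with and without it.
Under the norm Stern Judging, the payoff without it is zero, so the institution can claim the whole surplus from cooperation.
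A population that declines the tax need not keep that norm, however.
To value the institution we must know what private judgment can achieve under the best norm.

In this paper we answer that question for solitary observation.
We add one ingredient to the usual model: the chance that an attempt to help fails is not exactly the same for everyone in a given round.
Any such variation gives observers something to learn in common, although their opinions remain as nearly independent as we please.
We show that this is enough.
We classify the stable second-order norms for one observation per donor, prove that several observations sustain nearly full cooperation for every benefit-to-cost ratio above one, and derive the value of an institution.
We also answer the question about mixtures, for second-order norms.

Several of our ideas have precedents.
Individuals who are unable to help are known to protect discriminators from unconditional cooperators \citep{lotem1999,fishman2003}, and Bayesian observers have been studied by \citet{pandula2024}.
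The closest work is that of \citet{heller2018}, in which a few committed players make private samples informative and so stabilize cooperation in the prisoner's dilemma; our notion of a steady state follows theirs.
In that setting both partners act, and the reason to discriminate comes from what the partner is expected to do in the current game.
A recipient in a donation game does nothing.
First-order information then gives a donor no strict reason to discriminate \citep[compare][]{takahashi2010}, and the whole incentive must come from her guess about other people's private opinions.

\section*{Model}

We consider an infinite, well-mixed population.
In every round each individual meets all the others in a donation game, where helping costs the donor $c>0$ and gives the recipient $b>c$.
At the start of the round each individual independently draws a \emph{condition} $a\in[0,1]$ from a distribution $\nu$ with mean $\abar>0$ and variance $v$.
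Each of her attempts to help in that round succeeds with probability $a$.
A failed attempt is a defection and costs nothing.
Others cannot see her condition.
The case $v=0$ is the usual model of execution errors, and $a\equiv1$ is the game of \citet{kessinger2024}.

After each round, every observer independently samples $Q$ of each donor's interactions.
The standard model of private assessment has $Q=1$.
She mistakes cooperation ($\C$) for defection ($\D$), or the reverse, with probability $0<u<1/2$.
Under Stern Judging this is equivalent to assigning the wrong reputation with probability $u$.
We write
\[
\lambda=1-2u,\qquad \varepsilon=1-u-\lambda\abar ,
\]
so that $\varepsilon$ is the chance that an attempt to help is seen as a defection.

A second-order norm judges a donor from her perceived actions and the observer's opinions of the recipients.
Those opinions were formed in the same way a round earlier.
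The observer's opinion is thus based on a \emph{record}
\[
X=\big((y_1,X_1),\dots,(y_Q,X_Q)\big),
\]
where $y_l\in\{\C,\D\}$ is a perceived action and $X_l$ is the previous record of its recipient.
A \emph{second-order strategy} is any measurable function $\sigma(X)\in[0,1]$, the probability of trying to help someone with record $X$.
It combines an assessment rule and an action rule, either of which may be random, with any set of reputations.
Stern Judging with random initial opinions, for instance, is $\sigma\equiv1/2$.

Suppose that donors try to help a recipient whose last condition was $a'$ with probability $g(a')$.
A record is then generated as follows.
Place independent conditions on the nodes of an infinite $Q$-ary tree.
Independently label the edge from a node in condition $a$ to a child in condition $a'$ by $\C$ with probability
\begin{equation}
u+\lambda\,a\,g(a'),
\label{eq:edge}
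\end{equation}
and by $\D$ otherwise.
The record consists of the edge labels.
Let $P_a$ be its law when the root has condition $a$, let $P=\int P_a\,d\nu(a)$, and write $\E_a$ and $\E$ for the expectations.
Two observers' records of one individual are independent given her condition.
We call $g$ a \emph{steady state} of $\sigma$ if $g(a)=\E_a\sigma$ for all $a\in[0,1]$.
The rate of intended cooperation is then $G=\E\sigma$, and the mean payoff is $\Pi=\abar(b-c)G$.
We call $\sigma$ \emph{cooperative} if $G>0$, and we identify strategies that agree almost surely.

We say that $\sigma$, with a steady state $g$, is \emph{stable} if every rare mutant who behaves differently earns strictly less.
Mutants may change both how they judge and how they act, and they need not be of second order.
A mutant may remember all her past samples of a donor, each with everything she then remembered about its recipient.
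She may also use her self-image and her own present and past conditions.
We keep only the usual convention that an observed interaction is used to judge its donor, and not its recipient.

For comparison, an \emph{institution} of size $Q$ takes $Q$ samples of each donor, with the same error rate, and broadcasts a reputation, good or bad.
It may use any rule, possibly random, based on the perceived actions and the recipients' broadcast reputations.
Individuals help exactly those who are good.
We ask only that nobody gain by withholding help from good recipients with some probability.

\section*{Results}

We first describe a norm, and show that it accounts for all stable cooperation among second-order strategies when $Q=1$.
We then turn to several observations, and finally to the value of an institution.
All proofs are in Methods.

\subsection*{Graded Judging}

Let each observer give each individual a private grade $z\in[0,1]$, updated by
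\begin{equation}
z_{\text{donor}}=
\begin{cases}
(1+z_{\text{recipient}})/2 & \text{if the donor is seen to cooperate},\\
(1-z_{\text{recipient}})/2 & \text{if the donor is seen to defect}.
\end{cases}
\label{eq:grade}
\end{equation}
We call this norm \emph{Graded Judging}.
As in Stern Judging, helping earns more credit, and refusing more blame, when the recipient is better.
Unlike Stern Judging, any help ranks above any refusal.
For $Q=1$ a record is a sequence of actions $y_1y_2\cdots$, by the individual, her recipient, her recipient's recipient, and so on.
Writing $\C=+1$ and $\D=-1$, its grade is
\begin{equation}
z(X)=\frac12+\frac{y_1}{4}+\frac{y_1y_2}{8}+\frac{y_1y_2y_3}{16}+\cdots .
\label{eq:series}
\end{equation}
The resulting order on sequences is the kneading order of one-dimensional dynamics \citep{milnor1988}.

Let $\sigma_\theta=\ind\{z>\theta\}$ be the strategy that helps those graded above $\theta$.
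Then $\sigma_0$ always cooperates, $\sigma_{1/3}$ is Simple Standing, $\sigma_{1/2}$ is Scoring, and $\sigma_1$ always defects.
A threshold with $k$ binary digits needs at most $2^k$ reputations.
For example, $\sigma_{1/4}$ refuses only those who were last seen refusing someone who had been seen helping.

\subsection*{Stable norms under solitary observation}

Given a steady state of $\sigma_\theta$, let $z$ and $z'$ be two observers' grades of the same individual, and put
\[
h(z)=\Pr\big(z'>|1-2\theta|\ \big|\ z\big).
\]
This is the chance, as a donor sees it, that her perceived action toward a recipient she grades $z$ will decide whether an observer helps her.

\begin{theorem}\label{thm:one}
Let $Q=1$, and let $\nu$ be arbitrary.
\begin{enumerate}
\item[(a)] A stable cooperative second-order strategy exists if and only if
\begin{equation}
v>0\qquad\text{and}\qquad \frac bc>\frac{1}{\abar\,(1-2u)} .
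\label{eq:threshold}
\end{equation}
\item[(b)] Every such strategy equals $\sigma_\theta$ for some $\theta\in(0,1)$ with $\theta\ne1/2$.
Conversely, suppose $v>0$ and take any such $\theta$.
Then $\sigma_\theta$ has a steady state.
In each steady state $h$ is strictly increasing, and $\sigma_\theta$ is stable exactly when
\begin{equation}
h(\theta^-)\le\frac{c}{b\lambda\abar}\le h(\theta^+).
\label{eq:crossing}
\end{equation}
If $\theta$ has a finite binary expansion, this holds on an interval of $b/c$ of positive length.
\item[(c)] When Eq.~\ref{eq:threshold} holds, some $\sigma_\theta$ with $\theta<1/2$ is stable, and it has $G\ge1-b\varepsilon/(b-c)$.
\end{enumerate}
\end{theorem}

The size of the variance plays no part in Eq.~\ref{eq:threshold}.
As $\abar\to1$ the critical ratio tends to $1/(1-2u)$, which is the ratio that \citet{kessinger2024} obtain for a one-member institution under Stern Judging, with perfect consensus.
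Yet the covariance between two private observers' verdicts is at most $v$.
Thus some correlation is necessary, as \citet{murase2024} found, but there is no positive minimum.

The norm in Eq.~\ref{eq:grade} contains no parameters.
Benefits, costs, errors and the distribution of conditions affect only the threshold.
The reason is that the grade ranks individuals exactly as a Bayesian observer would rank their expected conditions.
Refusing a recipient whom many would refuse is weak evidence of poor condition, so it is judged mildly.
This in turn makes it cheapest to refuse those with low grades.

\subsection*{Mixtures and reputation dynamics}

Theorem~\ref{thm:one} concerns a single resident strategy at a steady state.
The next result shows that mixtures add no stable outcomes, and gives a way for reputations to reach the steady state.

\begin{proposition}\label{prop:dyn}
Let $Q=1$.
\begin{enumerate}
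\item[(a)] For any $\nu$, no finite mixture of two or more distinct second-order strategies is asymptotically stable under replicator dynamics against all second-order mutants.
\item[(b)] Suppose $2v\le\varepsilon$, and let $\sigma_\theta$ be stable with cooperation rate $G$.
Let everyone grade by Eq.~\ref{eq:grade} and try to help the fraction $G$ of the population that she grades highest.
From any atomless initial distribution of grades, reputations converge to the given steady state, where this rule coincides with $\sigma_\theta$.
\end{enumerate}
\end{proposition}

\subsection*{Cooperation for every benefit-to-cost ratio}

With one observation, errors limit both the range of $b/c$ and the rate of cooperation.
More observations remove both limits.
Let $\nu_\mu$ be the distribution under which an individual is \emph{unable} to help ($a=0$) with probability $\mu$, and \emph{able} ($a=1$) otherwise.
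The counterpart of the grade is the likelihood ratio $L=dP_1/dP_0$.
An observer can compute it from the $Q$ actions and her previous values of $L$ for their recipients (Eq.~\ref{eq:L}), so one number per individual again suffices.
Define
\begin{equation}
\delta_Q=\frac{c}{b\,(1-2u)}\sqrt{\frac{u(1-u)}{Q\log Q}} .
\label{eq:delta}
\end{equation}

\begin{theorem}\label{thm:many}
Let $\nu=\nu_\mu$.
\begin{enumerate}
\item[(a)] If $Q\ge2$ and $b/c>1/(1-2u)$, then for all sufficiently small $\mu>0$ there is a stable cooperative strategy of the form $\ind\{L>t\}$.
\item[(b)] Let $b>c$, $0<u<1/2$ and $\eta>0$ be arbitrary.
For every sufficiently large $Q$, and then all sufficiently small $\mu>0$, there is a stable strategy of this form with
\[
1-G\le(1+\eta)\,\delta_Q+\mu .
\]
\end{enumerate}
\end{theorem}

Nearly full cooperation is therefore a strict equilibrium in every donation game, although no two observers ever see the same act or exchange an opinion.

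\subsection*{The value of an institution}

Following \citet{kessinger2024}, we take the largest acceptable tax to be $\T=\Pi_{\text{institution}}-\Pi_{\text{private}}$, but we now optimize the norm on both sides.
Let $\Pi_{\text{institution}}$ be the supremum of payoffs over institutions of size $Q$ when $a\equiv1$.
Let $\Pi_{\text{private}}$ be the lower limit, as $\mu\to0$, of the supremum of payoffs over stable second-order strategies under $\nu_\mu$.

\begin{theorem}\label{thm:tax}
\begin{enumerate}
\item[(a)] If $Q=1$ and $b/c>1/(1-2u)$, then
\begin{equation}
\Pi_{\mathrm{private}}=b-c-\frac{cu}{1-2u},\qquad
\T=\frac{c^2\,u(1-u)}{(1-2u)\,[(1-2u)b+uc]} .
\label{eq:tax}
\end{equation}
\item[(b)] Fix any $b>c$, and let $Q\to\infty$.
Every institution has $1-G\ge(1-o(1))\delta_Q$, whereas $\Pi_{\mathrm{private}}\ge(b-c)[1-(1+o(1))\delta_Q]$.
Hence $\T\le o(\delta_Q)$.
\end{enumerate}
\end{theorem}

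The private payoff in Eq.~\ref{eq:tax} is that of Generous Scoring, now obtained as a limit of strict equilibria.
For small errors the tax is about $uc^2/b$, in contrast to the value $(b-c)(1-u)$ that results when the norm is fixed to be Stern Judging.
As an example, take $b=5$, $c=1$ and $u=0.02$.
Graded Judging then yields $99.5\%$ cooperation, while a Stern Judging institution yields $98\%$.
The largest tax falls from $3.92$ to $0.0042$, even for the best institution.

\section*{Discussion}

Stable indirect reciprocity needs much less than consensus.
A donor's opinion must carry some information about the opinions of others, and the norm must put her close to indifference at the point where she stops helping.
A small amount of information then decides whom she refuses.
Variation in the ability to help supplies the information, and a graded reputation lets the threshold sit in the right place.
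Deterministic binary norms have no threshold to adjust.

This changes what an institution should be credited with.
Consensus adds little to the attainable payoff, but it has two other advantages.
First, an institution observes each donor on behalf of everyone, whereas private judgment repeats the work for every observer.
Second, it makes selection strong.
For $Q=1$, a mutant who helps at random at the resident rate loses at most $bv$, and mutants who depart from the resident only near the threshold can lose far less.
Under public Stern Judging the penalty for a deviation does not vanish with $v$, and the norm needs no tuning to $b/c$.
A population may well pay for this robustness, particularly when it is small and drift is important.

Our analysis has limits.
It concerns rare mutants in an infinite population, and it does not show that Graded Judging will arise from universal defection or give a uniform invasion barrier.
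The classification covers second-order residents with $Q=1$; residents with longer memories might do better, which would lower the tax further.
For $Q\ge2$ we have treated only rare inability to help, and only steady states.
Norms that also judge recipients by how they are treated lie outside our model.
It remains open whether, for $Q\ge2$, a stable mixture of strategies can itself supply the variation that we have assumed.

\section*{Methods}

\subsection*{Reduction to second-order mutants}

Residents judge a mutant only on her latest round.
Her choices in one round therefore affect only her cost in that round and her benefit in the next, and we may treat rounds separately.
Her memory of a recipient consists of the record $X$ together with older samples of the individuals who appear in it, and the trees that descend from those samples.
Since conditions are drawn afresh each round, Eq.~\ref{eq:edge} shows that this additional material is independent of $X$ and of the conditions that generate $X$.
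So is her information about herself.
Conditioning on the latter and averaging over the former, she acts in the round like some second-order strategy $\tau(X)$.
If $\sigma$ takes values in $\{0,1\}$, then $\tau=\sigma$ almost surely only if she behaves like a resident.
To prove stability it is thus enough to show that such a $\sigma$ is the unique best $\tau$ for every own condition $a>0$ in the support of $\nu$.

\subsection*{Beliefs and incentives for one observation}

Let $Q=1$, write $X=yX'$, and let $g:[0,1]\to[0,1]$ be arbitrary.
The tail $X'$ has law $P$ and is independent of the root's condition.
Let $m(X')$ be the conditional expectation of $g(a')$ given $X'$, where $a'$ is the condition at the root of $X'$.
By Eq.~\ref{eq:edge}, $P_a(y=\C\mid X')=u+\lambda a\,m(X')$.
Hence $dP_a/dP=1+(a-\abar)\beta$, where
\begin{equation}
\beta(\C X')=\frac{\lambda m(X')}{u+\lambda\abar m(X')},\qquad
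\beta(\D X')=-\frac{\lambda m(X')}{1-u-\lambda\abar m(X')} .
\label{eq:beta}
\end{equation}
In particular $\E\beta=0$, $|\beta|\le1/u$ and $\E[a\mid X]=\abar+v\beta(X)$.
Two records $X,Y$ of one individual have density $1+v\beta(X)\beta(Y)$ with respect to $P\otimes P$.

Since $P_a$ is affine in $a$, every steady state is affine.
From now on $g$ is affine, with slope $g'$, so that
\begin{equation}
m(X)=g\big(\abar+v\beta(X)\big).
\label{eq:m}
\end{equation}
Deleting the first letter preserves $P$, and $uP(A)\le P(yA)\le P(A)$ for every set $A$ of records.
After discarding a null set, we may therefore assume that Eqs.~\ref{eq:beta} and \ref{eq:m} hold for every record and all its tails.

By Eq.~\ref{eq:series}, the $2^k$ possible prefixes of length $k$ correspond to the dyadic intervals of length $2^{-k}$ for $z$.
Under each $P_a$ a prefix has probability between $u^k$ and $(1-u)^k$, and this probability is a polynomial in $a$, $g(0)$ and $g(1)$.
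So $z$ is atomless with full support, it determines $X$ almost surely, and $P_a(z>\theta)$ is jointly continuous in $(a,g,\theta)$.

\begin{lemma}\label{lem:order}
If $g'\ge0$, then $\beta$ is a nondecreasing function of $z$.
If $g'>0$ and $v>0$, it is strictly increasing.
\end{lemma}

\begin{proof}
Let $z(X)>z(\tilde X)$, and use induction on the length of the common prefix.
If the first letters differ, then $X$ begins with $\C$ and $\tilde X$ with $\D$, so $\beta(X)\ge0\ge\beta(\tilde X)$.
Prefixing $\C$ preserves the order of $z$ by Eq.~\ref{eq:grade}, and weakly preserves that of $\beta$ by Eqs.~\ref{eq:beta} and \ref{eq:m}.
Prefixing $\D$ reverses both.
If $g'>0$ and $v>0$, then $m$ is strictly increasing in $\beta$, and $m>0$ because $\E[a\mid X]>0$.
All the inequalities are then strict.
\end{proof}

For a resident strategy $\sigma$, put $\phi(Y)=\sigma(\C Y)-\sigma(\D Y)$.
Consider a mutant in condition $a$ who uses $\tau$.
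Let $X$ be her record of a sampled recipient and $Y$ the observer's record of him.
The observer later tries to help her with probability $\E\sigma(\D Y)+\E[(u+\lambda a\tau(X))\phi(Y)]$.
Her benefit is $b\abar$ times this, and her cost is $ca\,\E\tau$.
Her payoff minus that of a resident in the same condition is therefore $a\,\E[(\tau-\sigma)w]$, where
\begin{equation}
w(X)=b\lambda\abar\,\E[\phi(Y)\mid X]-c
=b\lambda\abar\,\big(\E\phi+v\,\E[\phi\beta]\,\beta(X)\big)-c .
\label{eq:w}
\end{equation}
It follows that
\begin{equation}
\sigma\text{ is stable}\iff w\ne0\ \text{ and }\ \sigma=\ind\{w>0\}\ \text{ almost surely}.
\label{eq:criterion}
\end{equation}
We also record that the slope of $a\mapsto\E_a\sigma$ is
\begin{equation}
\E[\sigma\beta]=\lambda\,\E[m\phi],
\label{eq:slope}
\end{equation}
and that $\phi=\ind\{z>|1-2\theta|\}$ almost surely when $\sigma=\sigma_\theta$.
Both $\E[\sigma\beta]=\E_1\sigma-\E_0\sigma$ and $\E[\phi\beta]$ are then at most $1$ in absolute value.
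This gives two bounds quoted above: the covariance of two verdicts is $v\,\E[\sigma\beta]^2\le v$, and the mutant $\tau\equiv G$ loses $b\lambda\abar^2v\,\E[\phi\beta]\,\E[\sigma\beta]\le bv$.

\subsection*{Proof of Theorem~\ref{thm:one}}

\emph{Necessity.}
Let $\sigma$ be stable and cooperative.
If $\sigma$ were constant, we would have $\phi=0$ and $w=-c$, and so $\sigma=0$.
Thus $\sigma$ is not constant, and by Eq.~\ref{eq:criterion} neither is $w$.
Hence $v\,\E[\phi\beta]\ne0$, and in particular $v>0$.
Since $w>0$ with positive probability and $\phi\le1$, we also have $b\lambda\abar>c$.

Suppose $\E[\phi\beta]<0$.
Then $\sigma$ is nonincreasing in $\beta$.
As $\beta(\C Y)\ge0\ge\beta(\D Y)$, we get $\phi\le0$ and $w<0$, a contradiction.
So $\sigma=\ind\{\beta>\beta^*\}$ for some $\beta^*$.
Because $\sigma$ is not constant, $g'=\E[\sigma\beta]>0$.
Lemma~\ref{lem:order} now gives $\sigma=\sigma_\theta$ with $0<\theta<1$.
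The value $\theta=1/2$ is excluded because it makes $w$ constant.

\emph{The stability condition.}
Let $v>0$ and $\theta\in(0,1)\setminus\{1/2\}$.
The map sending $g$ to $a\mapsto P_a(z>\theta)$ is a continuous self-map of the square of affine functions $[0,1]\to[0,1]$, so Brouwer's theorem gives a steady state.
Every steady state has $\min g>0$ by full support, and then $g'>0$ by Eq.~\ref{eq:slope}.
Thus $\beta$ is strictly increasing in $z$.
Since $\phi$ is nondecreasing in $z$ and not constant, $\E[\phi\beta]>0$.
So $h=\E\phi+v\,\E[\phi\beta]\beta$ is strictly increasing, and $w=b\lambda\abar h-c$ vanishes only on a null set.
Eq.~\ref{eq:criterion} is now equivalent to Eq.~\ref{eq:crossing}.

If $\theta=j/2^k$ with $j$ odd, records just above and just below $\theta$ share $k-1$ letters and differ in the next.
By Eq.~\ref{eq:beta}, the values of $\beta$ on their tails, starting at that letter, differ by at least $\lambda\min g$.
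Restoring each common letter multiplies the difference by at least $u\lambda vg'$ in absolute value.
Hence $h(\theta^-)<h(\theta^+)$, which completes (b).

\emph{Existence.}
Assume Eq.~\ref{eq:threshold}.
Consider the compact convex set of pairs $(g,\theta)$ with $g$ affine, $0\le g(0)\le g(1)\le1$ and $0\le\theta\le1/2$.
For such a pair let $\hat g(a)=P_a(z>\theta)$, which is nondecreasing by Eq.~\ref{eq:slope}.
Define $w$ by Eq.~\ref{eq:w} with $\sigma=\sigma_\theta$, and put
\[
U(\theta')=\E\big[w\,\ind\{z>\theta'\}\big]
=\int P_a(z>\theta')\,\big[b\lambda\abar P_a(z>1-2\theta)-c\big]\,d\nu(a).
\]
This is continuous in $(\theta',g,\theta)$.
By Lemma~\ref{lem:order}, $\E[\phi\beta]\ge0$ and $w$ is nondecreasing in $z$.
So $U$ is a concave function of $P(z>\theta')$, and its maximizers in $[0,1/2]$ form a nonempty closed interval.
Kakutani's theorem gives a pair with $\hat g=g$ for which $\theta$ is such a maximizer.

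If $\theta=0$, then $w\equiv-c$ and the only maximizer is $1/2$.
If $\theta=1/2$, then $w\equiv b\lambda\abar-c>0$ and the only maximizer is $0$.
So $\theta$ is interior, and therefore $w\le0$ below $\theta$ and $w\ge0$ above it.
This is Eq.~\ref{eq:crossing}, and $\sigma_\theta$ is stable.

Finally, when $\theta<1/2$ anyone seen cooperating is graded above $\theta$.
An unconditional cooperator thus earns at least $\abar[b(1-\varepsilon)-c]$.
The resident payoff $\abar(b-c)G$ is no smaller, which proves (c).
\qed

\subsection*{Proof of Proposition~\ref{prop:dyn}}

(a) In any population of second-order strategies, an individual's payoff is affine in her own strategy, because each observer judges her on one action.
Take two residents $\sigma^{(1)}\ne\sigma^{(2)}$, with frequencies $f_1$ and $f_2$.
Choose $\alpha\in(0,1)$ so that $\tau=\alpha\sigma^{(1)}+(1-\alpha)\sigma^{(2)}$ is not a resident.
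Then $\Pi_\tau=\alpha\Pi_1+(1-\alpha)\Pi_2$ in every population state.
The replicator dynamics therefore conserve $f_\tau/(f_1^\alpha f_2^{1-\alpha})$.
Once $f_\tau>0$, the population cannot converge back to the original mixture.

(b) Grades remain atomless, and after one round their law given the condition $a$ is affine in $a$.
Let $\Lambda_n(s)\in[-1,1]$ be the slope in $a$ of the probability of being graded in the top fraction $s$ in round $n$.
Help is then attempted with probability $g_n(a)=G+(a-\abar)\Lambda_n(G)$.
The probability that a donor tries to help a recipient and that the observer places him in the top fraction $s$ is
\[
M_n(s)=Gs+v\,\Lambda_n(G)\,\Lambda_n(s).
\]
By Eq.~\ref{eq:grade}, donors seen helping such a recipient form a top segment of the next ranking, and donors seen refusing one form a bottom segment.
Hence $\Lambda_{n+1}(p)=\lambda M_n(s)$ at both
\[
p=us+\lambda\abar M_n(s)\qquad\text{and}\qquad p=1-(1-u)s+\lambda\abar M_n(s).
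\]
These points cover $[0,1]$ as $s$ varies.
The functions $\Lambda$ and $M$ of the steady state obey the same equations, at points $p^*$ with $p-p^*=\lambda\abar(M_n(s)-M(s))$.
Thus
\[
\Lambda_{n+1}(p)-\Lambda(p)=\lambda\,\big(M_n(s)-M(s)\big)\,(1-\abar\tilde\beta),
\]
where $\tilde\beta$ is a difference quotient of $\Lambda$, and so an average of values of $\beta$.
By Eq.~\ref{eq:beta}, $0\le1-\abar\tilde\beta\le(1-u)/\varepsilon$.
Also $\|M_n-M\|_\infty\le2v\|\Lambda_n-\Lambda\|_\infty$.
Each round therefore multiplies $\|\Lambda_n-\Lambda\|_\infty$ by at most $2v\lambda(1-u)/\varepsilon<1$, and $g_n\to g$.
The latest $k$ letters determine a grade to within $2^{-k}$, so the laws of the grades converge too.
\qed

\subsection*{Proof of Theorem~\ref{thm:many}}

We first find how often to refuse in the limit $\mu=0$, where only the number of perceived defections matters.
We then construct a steady state for $\mu>0$ and show that donors strictly prefer to refuse the recipients with the lowest $L$.

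\emph{Step 1: count tests.}
Let $K$ be binomial with $Q$ trials and success probability $p$.
A \emph{count test} rejects when $K>k$, and with some probability $r\in(0,1]$ when $K=k$.
For $d\in(0,1/2]$ put $q=u+\lambda d$, and take the count test that rejects with probability $d$ when $p=q$.
Let $R_d(p)$ be its rejection probability, a polynomial that depends continuously on $d$.
Its derivative is a mixture of two adjacent binomial terms, and hence a product of nonnegative affine functions of $p$.
So $R_d'$ is positive and log-concave on $(0,1)$.
Define
\begin{align}
S(d)&=\lambda R_d'(q)=\frac{\lambda}{q(1-q)}\,\E_{p=q}\big[(K-Qq)\,\ind\{\text{reject}\}\big],
\label{eq:S}\\
\psi_d(p)&=R_d(p)-R_d(q)-R_d'(q)(p-q).\nonumber
\end{align}

\begin{lemma}\label{lem:count}
In either case of Theorem~\ref{thm:many} there are $0<d_-<d_+\le1/2$ with $S(d_-)<c/b<S(d_+)$ and the following property.
At every root $d\in[d_-,d_+]$ of $S(d)=c/b$, the polynomial $\psi_d(p)/(p-q)^2$ is positive on $[u,1-u]$.
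In case (b) we may take $d_+=(1+\eta)\delta_Q$.
\end{lemma}

\begin{proof}
Since $S(d)\le Qd/[u(1-u)]$, any small $d_-$ will do.
For the positivity it suffices that $\psi_d(p_0)>0$ for some $p_0\in[1-u,1]$.
Indeed, $R_d'$ then exceeds $R_d'(q)$ somewhere to the right of $q$.
Log-concavity gives $R_d''(q)>0$ and $R_d'<R_d'(q)$ to the left of $q$.
It also shows that, to the right of $q$, $\psi_d$ first increases and then possibly decreases.
So $\psi_d>0$ on $[0,p_0]\setminus\{q\}$.

In case (a) take $d_+=1/2$, for which $q=1/2$.
Count tests maximize the expectation in Eq.~\ref{eq:S} among all tests with a given rejection probability.
Comparison with the test that uses only the first trial gives $S(1/2)\ge\lambda>c/b$.
At a root we have $R_d'(q)=c/(b\lambda)<1$ and $d\le q$.
If $R_d(1)=1$, then $\psi_d(1)=1-d-R_d'(q)(1-q)>0$.
Otherwise $R_d(p)=rp^Q$ is strictly convex, and again $\psi_d(1)>0$.

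In case (b) take $d_+=(1+\eta)\delta_Q=Q^{-1/2+o(1)}$, so that $q\to u$.
We use the moderate deviation estimate
\[
\Pr\Big(K>Qq+\sqrt{\alpha\,q(1-q)\,Q\log Q}\Big)=Q^{-\alpha/2+o(1)}\qquad(p=q,\ \alpha>0\text{ fixed}),
\]
which follows from Stirling's formula, uniformly for $q\in[u,1/2]$ \citep[Ch.~VII]{feller1968}.
As $\Pr(K>k)\le d_+$, it gives $k-Qq\ge(1-o(1))\sqrt{u(1-u)Q\log Q}$.
Eqs.~\ref{eq:S} and \ref{eq:delta} then give $S(d_+)\ge(1+\eta-o(1))c/b$.
At any root $d\le d_+$ we must have $k<Q/2$, since otherwise $d$ and $S(d)$ would be exponentially small in $Q$.
So $R_d(1-u)\to1$ uniformly over the roots, and
\[
\psi_d(1-u)=R_d(1-u)-d-(c/b)(1-d)\to1-c/b>0. \qedhere
\]
\end{proof}

Now fix $Q$ and $d_\pm$.
Choose $\gamma_+<1$ larger than the maximum of $(1-R_d(1-u))/(1-d)$ on $[d_-,d_+]$; this is possible because $R_d(1-u)>R_d(q)=d$.
We look for a steady state $g=(g_0,g_1)$, where $g_i=g(i)$, of the form
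\[
g_1=1-d,\qquad g_0=\gamma g_1,\qquad(\gamma,d)\in[0,\gamma_+]\times[d_-,d_+].
\]
All $O(\mu)$ bounds below are uniform on this rectangle.
Write $f_0=\mu$ and $f_1=1-\mu$.

\emph{Step 2: the likelihood ratio.}
For $x=(x_0,x_1)\in[0,1]^2$, let $P^x$ be the law of the record of an able donor who helps recipients of last condition $i$ with probability $x_i$.
Then $P_1=P^g$ and $P_0=P^{(0,0)}$.
Under each $P^x$ the $Q$ pairs $(y_l,X_l)$ are independent, $X_l$ has law $P$, and $P^x(y_l=\C\mid X_l)\in[u,1-u]$.
These laws are therefore equivalent, with densities in $[B^{-1},B]$, where $B=((1-u)/u)^Q$.
Bayes' rule gives
\begin{equation}
L(X)=\prod_{l=1}^Q\ell\big(y_l,m(X_l)\big),\qquad
m=g_0+(g_1-g_0)\frac{f_1L}{f_1L+f_0},
\label{eq:L}
\end{equation}
with $\ell(\C,m)=1+\lambda m/u$ and $\ell(\D,m)=1-\lambda m/(1-u)$.
For $L\in[B^{-1},B]$ we have $m=g_1+O(\mu)$ and $\partial m/\partial L=O(\mu)$.
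For small $\mu$, Eq.~\ref{eq:L} is thus a uniform contraction, in the supremum norm, on functions with values in this interval.
Its fixed point is a version of $L$ that is jointly continuous in $g$ and in $X$, with the product topology on records.

The law of $L$ has no atoms.
To see this, let $\pi$ be the largest mass of an atom under $P$.
The value of $\ell(y_l,m(X_l))$ determines $y_l$, since $m>0$, and then determines $L(X_l)$, since $g_1>g_0$.
Its atoms therefore have mass at most $(1-u)\pi$ under both $P_0$ and $P_1$.
Multiplying by independent positive factors cannot increase the largest atom.
Hence $\pi\le(1-u)\pi$, and $\pi=0$.

The finite-dimensional distributions of $P^x$ are polynomial in $(g,x)$.
Together with the last two facts, this shows that $P^x(L>t)$ is continuous in $(g,x,t)$.
The thresholds $t$ with $P_1(L>t)=g_1$ form a nonempty closed interval $I(g)\subseteq[B^{-1},B]$, and $I$ has a closed graph.
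All of these thresholds define the same strategy $\sigma=\ind\{L>t\}$ almost surely.
So $H(x)=P^x(L>t)$ is a polynomial of degree at most $Q$ in $x$, and it depends continuously on $g$.
An able mutant who uses $\tau$ has $x_i=\E_i\tau$, and her payoff is
\[
W(x)=bf_1H(x)-c\,(f_0x_0+f_1x_1).
\]

\emph{Step 3: a steady state.}
Since $m=g_1+O(\mu)$ and $g_1\ge1/2$, for small $\mu$ a record with fewer defections among $y_1,\dots,y_Q$ always has larger $L$.
Condition on the event, of probability $1-O(\mu)$, that all $Q$ sampled recipients were able.
The $y_l$ are then independent of the $X_l$, and each equals $\D$ with probability $1-u-\lambda x_1$.
On this event $\sigma$ refuses according to a count test that does not depend on $x$.
Because $H(g)=1-d$, this test rejects with probability $d+O(\mu)$ at $p=q$.
Count tests are nested, so its rejection probability differs from $R_d$ by $O(\mu)$ at every $p$.
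Thus
\begin{equation}
H(x)=1-R_d(1-u-\lambda x_1)+O(\mu).
\label{eq:approx}
\end{equation}
The error is a polynomial of bounded degree, so its derivatives on $[0,1]^2$ are also $O(\mu)$.

Let $J=\{\partial_1W(g)+\partial_0W(g)/t:\ t\in I(g)\}$, where $\partial_i=\partial/\partial x_i$.
This is a closed interval, and each of its elements equals $bS(d)-c+O(\mu)$.
Map $(\gamma,d)$ to the set of pairs $(H(0,0)/g_1,\,d')$, where $d'$ is the point of $[d_-,d_+]$ nearest to $d-j$ for some $j\in J$.
For small $\mu$ the first coordinate lies in $[0,\gamma_+]$, by Eq.~\ref{eq:approx}.
Kakutani's theorem gives a fixed point.
As $j<0$ at $d_-$ and $j>0$ at $d_+$, its coordinate $d$ is interior, so that $0\in J$.
We have obtained a steady state of $\sigma$, and a threshold $t\in I(g)$, with
\begin{equation}
t\,\partial_1W(g)+\partial_0W(g)=0 .
\label{eq:foc}
\end{equation}
Moreover $S(d)=c/b+O(\mu)$, so $d$ approaches the compact set of roots as $\mu\to0$.
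By Lemma~\ref{lem:count} and continuity, there is $\kappa>0$ such that, for all small $\mu$,
\begin{equation}
\psi_d(p)\ge\kappa\,(p-q)^2\qquad\text{for }p\in[u,1-u].
\label{eq:curv}
\end{equation}

\emph{Step 4: the recipients' records matter.}
We claim that, for all small $\mu$, $\sigma$ is not almost surely a function of $y_1,\dots,y_Q$ alone.
If it were, it would refuse according to a deterministic count test $R(p)=\Pr(K\ge k)$ with $1\le k\le Q$, and exactly
\[
H(x)=1-R\big(1-u-\lambda(f_0x_0+f_1x_1)\big).
\]
Let $p$ be the argument of $R$ at $x=g$.
Eq.~\ref{eq:foc} and the steady state equations would give
\[
f_1b\lambda R'(p)=c,\qquad p=u+\lambda\big[f_1R(p)+f_0R(1-u)\big].
\]
Eliminating $f_1=1-f_0$ yields
\[
b\,R'(p)\,\big[p-u-\lambda R(1-u)\big]=c\,\big[R(p)-R(1-u)\big].
\]
The polynomial $R$ has degree $Q$, and the leading coefficients of the two sides are in the ratio $bQ/c\ne1$.
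For each $k$ there are therefore finitely many solutions $p$, and each determines at most one $\mu$.
Taking $\mu$ below all the positive values that arise proves the claim.

\emph{Step 5: best replies are thresholds.}
Differentiating the law of each of the $Q$ samples gives $\partial_iH(x)=Q\lambda f_i\,\E_i\phi_x$, where
\[
\phi_x(Y)=P^x(L>t\mid y_1=\C,\,X_1=Y)-P^x(L>t\mid y_1=\D,\,X_1=Y).
\]
By Eq.~\ref{eq:L}, with the other samples fixed, $\sigma$ is nondecreasing in $L(X_1)$ when $y_1=\C$ and nonincreasing when $y_1=\D$.
So $\phi_x$ is a nondecreasing function of $L$.
If it were almost surely constant, these two monotonicities would force $\sigma$ to be almost surely unaffected by $X_1$, and by symmetry by every $X_l$.
All the $y_l$ and $X_l$ are independent under the equivalent measure $P_0$, so this would contradict Step 4.
Hence, for every $x\in[0,1]^2$,
\begin{equation}
\frac{\partial_1W(x)}{f_1}-\frac{\partial_0W(x)}{f_0}
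=bf_1Q\lambda\,\operatorname{Cov}_{P_0}(L,\phi_x)>0 .
\label{eq:sort}
\end{equation}
That is, $W$ strictly increases when $x_1$ rises with $f_0x_0+f_1x_1$ fixed.

Given any $\tau$, choose $\tau^*=\ind\{L>t^*\}$ with $\E\tau^*=\E\tau$.
The density $dP_1/dP$ is strictly increasing in $L$, which is atomless.
So $\E_1\tau^*>\E_1\tau$ unless $\tau=\tau^*$ almost surely (the Neyman--Pearson argument).
By Eq.~\ref{eq:sort}, every strategy that is not a threshold is strictly beaten by one that is.

\emph{Step 6: the resident threshold is best.}
Let $\tau^*\ne\sigma$ be a threshold strategy, and put $\Delta_i=\E_i(\tau^*-\sigma)$.
Since $\tau^*-\sigma$ has constant sign, $\Delta_1\ne0$ and $|\Delta_0|\le B|\Delta_1|$.
Eqs.~\ref{eq:foc} and \ref{eq:sort} imply $\partial_1W(g)>0$, and so
\[
\nabla W(g)\cdot\Delta=\partial_1W(g)\ \E_0\big[(\tau^*-\sigma)(L-t)\big]\le0 .
\]
By Eqs.~\ref{eq:approx} and \ref{eq:curv},
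\begin{align*}
W(g+\Delta)-W(g)-\nabla W(g)\cdot\Delta
&=-bf_1\psi_d(q-\lambda\Delta_1)+O(\mu)\,|\Delta|^2\\
&\le-\big(bf_1\kappa\lambda^2-O(\mu)\big)\Delta_1^2 ,
\end{align*}
which is negative for small $\mu$.
Thus $\sigma$ is the unique best reply, and it is stable.
Finally $G\ge f_1(1-d)>0$, so $1-G\le d_++\mu$.
\qed

\subsection*{Proof of Theorem~\ref{thm:tax}}

(a) As $\mu\to0$ we have $\abar\to1$ and $v\to0$.
By Theorem~\ref{thm:one}, every stable cooperative second-order strategy is some $\sigma_\theta$, and for small $\mu$ there is one with $\theta<1/2$.
Uniformly over these strategies, $m=G+O(v)$ and $h=\E\phi+O(v)$.
Eq.~\ref{eq:crossing} then gives $\E\phi\to c/(b\lambda)$.
If $\theta<1/2$,
\[
1-G=\E\big[(1-u-\lambda\abar m)\phi\big]=\frac{c}{b\lambda}\big[u+\lambda(1-G)\big]+o(1),
\]
so that $1-G\to cu/[\lambda(b-c)]$.
If $\theta>1/2$, then $G=\E[(u+\lambda\abar m)\phi]$, and $G$ tends to this same number.
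It is less than $1/2$ because $b\lambda>c$.
The first case therefore has the larger payoff, and it gives the stated $\Pi_{\text{private}}$.

Now consider an institution with $G>0$.
Let it broadcast ``bad'' with probability $r_y$ after perceiving action $y$ toward a good recipient.
Withholding help is unprofitable exactly when $b\lambda(r_\D-r_\C)\ge c$.
Hence $1-G\ge Gur_\D\ge Guc/(b\lambda)$.
Equality holds if $r_\D=c/(b\lambda)$ and all other observations are judged good.
So $\Pi_{\text{institution}}=(b-c)\,b\lambda/(b\lambda+uc)$, and subtraction gives Eq.~\ref{eq:tax}.

(b) The bound on $\Pi_{\text{private}}$ is Theorem~\ref{thm:many}(b).
For an institution, put $d=1-G$, and let a mutant withhold help from good recipients with probability $s$.
The derivative at $s=0$ of her probability of being called bad is $\E[Z\,\ind\{\text{bad}\}]$, where $Z$ is a sum of $Q$ independent scores.
A score equals $\lambda/u$ for a perceived defection against a good recipient, $-\lambda/(1-u)$ for perceived help to one, and $0$ if the recipient is bad.
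It is bounded, with mean zero and variance at most $V=\lambda^2/[u(1-u)]$.
Since the mutant must not gain,
\begin{equation}
\E\big[Z\,\ind\{\text{bad}\}\big]\ge(c/b)(1-d),
\label{eq:ic}
\end{equation}
and in particular $d>0$.
Jensen's inequality gives $\exp(\xi\,\E[Z\mid\text{bad}])\le\E e^{\xi Z}/d$ for every $\xi>0$.
Take $\xi=\sqrt{\log Q/(QV)}$, so that $\log\E e^{\xi Z}\le(\tfrac12+o(1))\log Q$ uniformly over institutions.
Then
\[
\E\big[Z\,\ind\{\text{bad}\}\big]\le d\,\sqrt{\frac{QV}{\log Q}}\,\Big[\big(\tfrac12+o(1)\big)\log Q+\log\frac1d\Big].
\]
For large $Q$ the right side increases with $d\in(0,1]$.
At $d=(1-\eta)\delta_Q$, for fixed $\eta\in(0,1)$, it equals $(1-\eta+o(1))c/b$.
Eq.~\ref{eq:ic} therefore fails for all $d\le(1-\eta)\delta_Q$ once $Q$ is large.
\qed

\begin{small}
\begin{thebibliography}{99}

\bibitem[Feller(1968)]{feller1968}
W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~I, 3rd ed. Wiley, 1968.

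\bibitem[Fishman(2003)]{fishman2003}
M. A. Fishman. Indirect reciprocity among imperfect individuals. \emph{J. Theor. Biol.} 225:285--292, 2003.

\bibitem[Fujimoto and Ohtsuki(2023)]{fujimoto2023}
Y. Fujimoto and H. Ohtsuki. Evolutionary stability of cooperation in indirect reciprocity under noisy and private assessment. \emph{PNAS} 120:e2300544120, 2023.

\bibitem[Glynatsi et~al.(2025)]{glynatsi2025}
N. E. Glynatsi, C. Hilbe, and Y. Murase. Exact conditions for evolutionary stability in indirect reciprocity under noise. arXiv:2509.08006, 2025.

\bibitem[Heller and Mohlin(2018)]{heller2018}
Y. Heller and E. Mohlin. Observations on cooperation. \emph{Rev. Econ. Stud.} 85:2253--2282, 2018.

\bibitem[Hilbe et~al.(2018)]{hilbe2018}
C. Hilbe, L. Schmid, J. Tkadlec, K. Chatterjee, and M. A. Nowak. Indirect reciprocity with private, noisy, and incomplete information. \emph{PNAS} 115:12241--12246, 2018.

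\bibitem[Kawakatsu et~al.(2024)]{kawakatsu2024}
M. Kawakatsu, T. A. Kessinger, and J. B. Plotkin. A mechanistic model of gossip, reputations, and cooperation. \emph{PNAS} 121, 2024.

\bibitem[Kessinger and Plotkin(2024)]{kessinger2024}
T. A. Kessinger and J. B. Plotkin. Institutions of public judgment established by social contract and taxation. arXiv:2408.11199, 2024.

\bibitem[Lotem et~al.(1999)]{lotem1999}
A. Lotem, M. A. Fishman, and L. Stone. Evolution of cooperation between individuals. \emph{Nature} 400:226--227, 1999.

\bibitem[Michel-Mata et~al.(2024)]{michelmata2024}
S. Michel-Mata, M. Kawakatsu, J. Sartini, T. A. Kessinger, J. B. Plotkin, and C. E. Tarnita. The evolution of private reputations in information-abundant landscapes. \emph{Nature} 634:883--889, 2024.

\bibitem[Milnor and Thurston(1988)]{milnor1988}
J. Milnor and W. Thurston. On iterated maps of the interval. In \emph{Dynamical Systems}, Lecture Notes in Math. 1342, 465--563. Springer, 1988.

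\bibitem[Murase and Hilbe(2024)]{murase2024}
Y. Murase and C. Hilbe. Indirect reciprocity under opinion synchronization. \emph{PNAS} 121, 2024. arXiv:2409.05551.

\bibitem[Nowak and Sigmund(1998)]{nowak1998}
M. A. Nowak and K. Sigmund. Evolution of indirect reciprocity by image scoring. \emph{Nature} 393:573--577, 1998.

\bibitem[Ohtsuki and Iwasa(2004)]{ohtsuki2004}
H. Ohtsuki and Y. Iwasa. How should we define goodness? Reputation dynamics in indirect reciprocity. \emph{J. Theor. Biol.} 231:107--120, 2004.

\bibitem[Okada et~al.(2018)]{okada2018}
I. Okada, T. Sasaki, and Y. Nakai. A solution for private assessment in indirect reciprocity using solitary observation. \emph{J. Theor. Biol.} 455:7--15, 2018.

\bibitem[Pandula et~al.(2024)]{pandula2024}
N. Pandula, E. Ak\c{c}ay, and B. Morsky. Indirect reciprocity with Bayesian reasoning and biases. \emph{J. Theor. Biol.} 580, 2024.

\bibitem[Pe\~na et~al.(2026)]{pena2026}
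J. Pe\~na, J. Garcia, and T. Handfield. Cooperation thrives when moral judgment matches moral conduct. arXiv:2610.03832, 2026.

\bibitem[Radzvilavicius et~al.(2021)]{radzvilavicius2021}
A. L. Radzvilavicius, T. A. Kessinger, and J. B. Plotkin. Adherence to public institutions that foster cooperation. \emph{Nat. Commun.} 12:3567, 2021.

\bibitem[Schmid et~al.(2021)]{schmid2021}
L. Schmid, K. Chatterjee, C. Hilbe, and M. A. Nowak. A unified framework of direct and indirect reciprocity. \emph{Nat. Hum. Behav.} 5:1292--1302, 2021.

\bibitem[Schmid et~al.(2023)]{schmid2023}
L. Schmid, F. Ekbatani, C. Hilbe, and K. Chatterjee. Quantitative assessment can stabilize indirect reciprocity under imperfect information. \emph{Nat. Commun.} 14:2086, 2023.

\bibitem[Takahashi(2010)]{takahashi2010}
S. Takahashi. Community enforcement when players observe partners' past play. \emph{J. Econ. Theory} 145:42--62, 2010.

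\bibitem[Uchida and Sasaki(2013)]{uchida2013}
S. Uchida and T. Sasaki. Effect of assessment error and private information on stern-judging in indirect reciprocity. \emph{Chaos Solitons Fractals} 56:175--180, 2013.

\end{thebibliography}
\end{small}

\end{document}
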